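# Age Optimal Sampling and Preemption Under Arbitrary Unknown Delay Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensor sends status updates through a channel with random delay, subject to a sampling frequency constraint. It may replace the packet in service by a fresh one at any time. The delay distribution is unknown, and a replaced packet never reveals its delay. We give one online policy whose Age of Information (AoI) regret at time $T$ is $\tilde{\mathcal O}\big((A^\star)^{3/2}\sqrt T\big)$ for every delay distribution. Here $A^\star$ is the minimum average AoI over all causal policies that know the distribution. No moment, density or support condition is needed, and packets may be lost without notice. The frequency constraint holds at every instant on every sample path. A matching lower bound shows that the policy is minimax optimal, up to a logarithmic factor, in both $T$ and $A^\star$.

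## I. Introduction

Monitoring and control systems act on the latest update they have received, and the AoI [1] measures how old that update is. A sensor that generates updates at will has two ways to keep the AoI low. It can wait before sampling, and it can preempt a packet that has stayed in the channel too long. Both decisions depend on the delay distribution.

When the distribution is known, Sun *et al.* [2] found the optimal waiting rule without preemption. Its average AoI is infinite if the delay has infinite variance. Arafa *et al.* [3] combined waiting with a constant timeout, and Banerjee and Ulukus [4] studied preemption in slotted time. Li, İnce and Uysal [5] recently derived optimality equations for joint sampling and preemption in continuous time.

When the distribution is unknown, Tang *et al.* [6] learn the waiting threshold by a Robbins–Monro iteration with logarithmic regret. That bound assumes bounded delays, no preemption and no frequency constraint. Under a constraint they prove feasibility but no regret bound, and their extension to timeouts takes the timeout as given. Related algorithms handle two-way delay [7] and packet errors [8], and [9] tunes the update rate in several queueing models. Each of these learns a single threshold or rate.

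To our knowledge, no online policy was known to approach the optimum of the joint problem. The best timeout depends on the current age, so there is no single parameter to learn. Preemption censors the data, and the frequency constraint couples decisions across time. Our contributions are as follows.

- We design a policy that knows only the frequency limit and has regret $\tilde{\mathcal O}((A^\star)^{3/2}\sqrt T)$ against all causal policies, for every delay distribution (Theorem 1).
- We show that regret $\Omega((A^\star)^{3/2}\sqrt T)$ is unavoidable, even for bounded and absolutely continuous delays (Theorem 2). Thus the logarithmic rate of [6] cannot survive once the timeout is learned too.
- We show that a finite model with a token bucket and bounded ages approximates the constrained problem, uniformly over delay distributions (Lemma 3).

The closest learning results are the following. Cayci *et al.* [10] learn restart times from censored data with $\tilde{\mathcal O}(\sqrt T)$ regret, for a reward rate objective that has no state. Optimism through stochastic dominance, which we also use, was developed for episodic problems in [11]–[13]. We borrow four further ideas: the search over restart scales [14], truncation of the value function [15], keeping the constraint balance in the state [16], [17], and the exponential threshold of randomized ski rental [18].

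## II. Problem Formulation

### A. System Model

The sensor takes its $k$-th sample at time $S_k$. The delays $D_k$ are i.i.d. with distribution function $F$ on $[0,\infty]$, where $D_k=\infty$ means that the packet is lost without notice. We assume only that $F(y)>0$ for some finite $y$. A new sample replaces the packet in service. Every delivery is acknowledged immediately.

Cycle $k$ is the interval $[S_k,S_{k+1})$, of length $L_k$. At $S_k$, a causal and possibly randomized policy chooses a timeout $\tau_k\in[0,\infty]$.

- If $D_k\le\tau_k$ and $D_k<\infty$, the packet is delivered. The sensor learns $D_k$ and chooses $L_k\ge D_k$.
- Otherwise $L_k=\tau_k$, and the sensor learns only that the packet was not delivered.

Taking $\tau_k\equiv\infty$ gives the model of [2], [6].

### B. Age of Information

Let $A(t)$ be the time since the latest delivered sample was taken, with $A(0)=0$. Put $a_k=A(S_k)$. Then $a_{k+1}=L_k$ after a delivery, and $a_{k+1}=a_k+\tau_k$ otherwise. The AoI accumulated in cycle $k$ is
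$$X_k=a_k\min\{D_k,\tau_k\}+\tfrac12L_k^2 .$$

### C. Optimization Problem Formulation

Let $N(t)$ be the number of samples taken by time $t$.

**Problem 1.** With the infimum over all causal policies, which may depend on $F$,
$$A^\star=\inf\ \limsup_{t\to\infty}\frac1t\,\mathbb E\int_0^tA(s)\,ds\qquad\text{s.t.}\quad\limsup_{t\to\infty}\frac{\mathbb EN(t)}t\le f_{\max}.$$

The regret of a policy is $\mathrm{Reg}(T)=\mathbb E\int_0^TA(s)\,ds-TA^\star$.

## III. Problem Resolution

Except in the theorem statements, Section IV and Appendix E, time is measured in units of $1/f_{\max}$. The letter $C$ denotes absolute constants that may change from line to line.

### A. A Finite-State Reformulation

The natural time scale of the problem is
$$\Theta=\min_{y\ge1}\ y/F(y)\ \ge1,$$
the least mean time between deliveries under periodic sampling. Given $\theta\ge1$, let $\nu(y)=\min\{\theta,\max\{y,1\}\}$. Call a distribution function $F'$ *admissible* if $F'\le16\nu/\theta$.

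**Lemma 1.**

1. $F$ is admissible if $\theta\le16\Theta$.
2. If $D\sim F'$ and $F'$ is admissible, then $\nu(\tau)\le64\,(1+\mathbb E\min\{D,\tau\})$.
3. $\Theta\le CA^\star$.

Fix a horizon $T\ge2$ that is a power of two. Suppose we hold powers of two $x\ge1$ and $\theta\ge2$ with
$$x/F(x)\le\theta\le16\Theta. \tag{1}$$
Let $\ell=C_0\log_2T$, where $C_0$ is a large absolute multiple of 8, chosen after the constants in the proofs. Set
$$\delta=\tfrac1T,\quad \alpha=1-\tfrac1T,\quad M=\theta\ell,\quad P=5M^2,\quad B=\lceil\sqrt{\theta T}\rceil,\quad\Lambda=\ell^5\theta^{3/2}\sqrt T .$$

In the *finite model*, all times are multiples of $\delta$, and delays are rounded up to positive multiples of $\delta$. This does not change $F$ at those points. The state at a sampling instant is $(a,q)\in[0,M]\times[0,B]$. Here $a$ is the age, and $q$ counts the tokens left. Tokens arrive at unit rate, and each sample uses one. A cycle has three steps.

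1. The sensor may *reset*: it pays $P$ and sets $a=0$. A reset is compulsory if $a=M$.
2. It chooses $\tau\in[\max\{\delta,1-q\},M]$. If $D\le\tau$, it chooses $L\in[\max\{D,1-q\},M]$, and $a'=L$. Otherwise $L=\tau$ and $a'=\min\{a+\tau,M\}$.
3. It pays $a\min\{D,\tau\}+L^2/2$, and $q'=\min\{q+L-1,B\}$.

Let $Y_k$ be the total payment in cycle $k$. *Model time* is the sum of the cycle lengths.

A *bonus* is a function $b$ of the timeout with $0\le b\le\theta\nu$. For delays drawn from $F'$ and initial state $(0,B)$, define
$$g(F',b)=\min_{\text{policies}}\frac{\mathbb E\sum_{k\ge0}\alpha^k\,(Y_k-b(\tau_k))}{\mathbb E\sum_{k\ge0}\alpha^kL_k}. \tag{2}$$
The *plan* $(F',b)$ is the optimal stationary policy constructed in Appendix B. Put $g^\star=g(F,0)\ge0$ and $\Gamma(b)=g^\star-g(F,b)$. Thus $\Gamma(b)$ measures how profitable it is to collect the bonus $b$.

The next two lemmas assume (1) and $T\ge\theta\ell^{11}$.

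**Lemma 2.** $\Gamma$ is convex and nondecreasing, $\Gamma(0)=0$, and $\Gamma(\beta\nu)\le192\beta$ for $0\le\beta\le\theta$. If $F'\ge F$ is admissible, then $g(F',b)\le g(F,b)$ for every bonus $b$.

**Lemma 3.** $g^\star\le A^\star+\Lambda/T$.

### B. Proposed Online Algorithm

We first describe the algorithm for a horizon $T$.

**Step 0 (calibration).** Idle for one time unit. For $j=0,1,\dots$ and $i=0,\dots,j$, sample with period $2^i$ for $2\ell\cdot2^j$ time units. Stop after the first such block with at least $2\ell$ deliveries. Set $x=2^i$ and $\theta=2^{j+1}$.

A *recovery* samples with period $x$ until a packet is delivered, and then completes that period. Perform one recovery. From then on, operate the finite model from state $(0,0)$, and carry out each reset as a recovery.

**Step 1 (warm-up).** Divide the timeouts into classes
$$I_j=\{\tau:2^{j-1}<\nu(\tau)\le2^j\},\qquad 0\le j\le\log_2\theta.$$
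For each $j$, run $2\ell^{10}\theta/2^j$ cycles with $\tau=L=\max I_j$, resetting only when compulsory.

Let $n(y)$ be the number of past model cycles with timeout at least $y$. Let $\hat F(y)$ be the fraction of them with $D\le y$. Define
$$w(y)=7\sqrt{\frac{\ell\,\nu(y)}{\theta\,n(y)}},\qquad F^+(y)=\min_{y\le z\le M}\min\Big\{1,\ \frac{16\nu(z)}\theta,\ \hat F(z)+w(z)\Big\}.$$
Both functions are nondecreasing, and $F^+$ is admissible.

**Step 2 (exploration).** Run one *phase* for each $\varepsilon=\theta,\theta/2,\dots$ with $\varepsilon\ge96\Lambda/T$. A phase first computes $F^+$, which it then keeps fixed. For every class $I_j$ and every level $\beta\in\{\theta,\theta/2,\dots\}$ with $\beta\ge\Lambda/(2T)$, it bisects over $y\in I_j$ using the following *test*.

- Follow the plan $(F^+,b)$ with $b(\tau)=\beta\nu(\tau)\mathbb 1\{\tau\in I_j,\ \tau\ge y\}$.
- After each cycle, declare *success* if the bonus collected in this test is at least $\Lambda$.
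- Otherwise, declare *failure* if the model time of this test is at least $2\Lambda/\varepsilon$.

The bisection moves to larger $y$ after a success, and to smaller $y$ after a failure.

**Step 3 (exploitation).** Recompute $F^+$ and follow the plan $(F^+,0)$.

The policy $\pi_{\mathsf{online}}$ runs this algorithm afresh on consecutive *epochs* of lengths $T=2,4,8,\dots$.

The tests are needed because every change of plan can waste a full bucket of tokens, so only a few changes are affordable. A success supplies data on all shorter timeouts at once. A failure certifies that the longer timeouts in the class are rarely worth using.

### C. Theoretic Analysis

**Theorem 1.** The policy $\pi_{\mathsf{online}}$ depends only on $f_{\max}$. It satisfies $N(t)\le f_{\max}t$ for all $t$ on every sample path. For every $F$ and every $T>0$,
$$\mathrm{Reg}(T)\le C\,(A^\star)^{3/2}\sqrt T\,\log^9(2+f_{\max}T).$$
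Moreover, $\limsup_{t\to\infty}\frac1t\int_0^tA(s)\,ds\le A^\star$ almost surely.

**Remark 1.** The expected average AoI over $[0,T]$ is thus at most $A^\star\big(1+\tilde{\mathcal O}(\sqrt{A^\star/T})\big)$. The distribution enters only through $A^\star$. Each plan can be computed by linear programming, in time polynomial in the epoch length.

**Theorem 2.** There are absolute constants $c,C>0$ with the following property. Let $a\ge3/f_{\max}$ and $T\ge Ca$. For every causal policy that meets the frequency constraint, some bounded and absolutely continuous $F$ with $A^\star\le a$ satisfies
$$\mathrm{Reg}(T)\ge c\,a^{3/2}\sqrt T.$$

**Remark 2.** The minimax regret over all distributions with $A^\star\le a$ is therefore $a^{3/2}\sqrt T$, up to a logarithmic factor. The condition on $a$ is mild, since $A^\star\ge1/(Cf_{\max})$ by Lemma 1.

## IV. An Analytical Example

This example shows that the timeout must depend on the age. It is also the hard instance for Theorem 2.

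Let $f_{\max}\ge1$. Let $D=1$ with probability $p\in(0,1)$, and $D=2$ otherwise. Put
$$m=\mathbb ED=2-p,\qquad h=\frac{\mathbb ED^2}{2m}<1,\qquad\lambda=m+h.$$
Then $\lambda$ is the average AoI of the policy that never waits or preempts. The function $\varphi(L)=L^2/2-hL$ increases on $[1,\infty)$, and $\mathbb E\varphi(D)=0$.

For a cycle that starts at age $a\ge1$ and ends at age $a'$, let
$$r=\mathbb E[X-\lambda L+m(a'-a)].$$
The bracket equals $aD+\varphi(L)-ma$ after a delivery, and $a\tau+\varphi(\tau)$ after a timeout. Hence
$$r\ge\begin{cases}0,&\tau<1\text{ or }\tau\ge2,\\ (1-p)^2(a-1)+\rho(p),&1\le\tau<2,\end{cases}\qquad\rho(p)=\frac{(1-p)(p^2-3p+1)}{2-p}. \tag{3}$$
The function $\rho$ crosses zero with negative slope at $p_0=(3-\sqrt5)/2$, where $\lambda=5/2$.

For $p>p_0$, consider the policy that never waits, uses $\tau=1$ at age 1, and uses $\tau=2$ otherwise. It has $r=\rho$ at age 1 and $r=0$ at age 2. A fraction $p$ of its cycles start at age 1, and each cycle lasts at most 2. So for every $p$,
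$$A^\star\le\lambda-\tfrac p2\max\{-\rho(p),0\}. \tag{4}$$

In contrast, a constant timeout in $[1,2)$ starts at least a fraction $1-p$ of its cycles at age 2 or more. For $p$ slightly above $p_0$, its mean value of $r$ is positive. By the argument of Appendix E, no constant timeout then achieves less than $\lambda$, whatever the waiting rule.

## V. Conclusions

Joint sampling and preemption can be learned for every i.i.d. delay distribution under a hard frequency constraint. The minimax regret is $(A^\star)^{3/2}\sqrt T$ up to a logarithmic factor. We have not optimized that factor or the constants. Delayed acknowledgements and delay distributions that change over time are not covered.

## Appendix A: Proof of Lemma 1

Part 1 follows from $F(y)\le\max\{y,1\}/\Theta$ and $F\le1$.

Part 2 is trivial if $\nu(\tau)\le64$. Otherwise $s=\nu(\tau)/32$ satisfies $1<s\le\tau$ and $F'(s)\le16s/\theta\le1/2$. Thus $\mathbb E\min\{D,\tau\}\ge s/2$.

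For part 3, take $\theta=\Theta$, and cut the last cycle of a feasible policy at time $t$. By parts 1 and 2, the number $K$ of deliveries satisfies
$$\mathbb EK\le\mathbb E\sum_kF(\tau_k)\le1024\,(\mathbb EN(t)+t)/\Theta .$$
Since $\int_0^tA\ge t^2/(2(K+1))$, Jensen's inequality gives $A^\star\ge\Theta/4096$. ∎

## Appendix B: Proof of Lemma 2

Let $F'$ be admissible and let $b$ be a bonus.

*Bounds on $g$.* The token rule gives $\sum_{k<n}(1-L_k)\le B$ for all $n$. Summation by parts gives $\sum\alpha^kL_k\ge T-B\ge T/2$, while $\sum\alpha^k=T$. By Lemma 1,
$$\mathbb E\sum\alpha^k\nu(\tau_k)\le192\,\mathbb E\sum\alpha^kL_k .$$
Hence $\Gamma(\beta\nu)\le192\beta$ and $g(F',b)\ge-192\theta\ge-M$. The policy $\tau=L=M$ gives $g(F',b)\le6M$. By (2), $g(F,\cdot)$ is a minimum of nonincreasing affine functions, so $\Gamma$ is convex and nondecreasing.

*Optimality equation.* For a number $g$, a state $(a,q)$ and a timeout $\tau$, let
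$$G(d)=\begin{cases}ad+\min_L\{L^2/2-gL+\alpha V(L,q')\},&d\le\tau,\\ a\tau+\tau^2/2-g\tau+\alpha V(\min\{a+\tau,M\},q'),&d>\tau,\end{cases}$$
$$U(a,q)=\min_\tau\{\mathbb E_{F'}G(D)-b(\tau)\},\qquad V(a,q)=\min\{U(a,q),\,P+U(0,q)\}.$$
The minima range over the allowed choices, and the option $U(a,q)$ is omitted when $a=M$.

These equations define a monotone $\alpha$-contraction in $V$. Its fixed point is the optimal discounted value for the cycle cost $Y-b-gL$. So $V(0,B)$ is strictly decreasing in $g$, and vanishes exactly at $g=g(F',b)$. We fix this $g$. The plan chooses the minimizers. The solution has three properties.

**(V1)** *$V$ is nondecreasing in $a$ and nonincreasing in $q$. Also $V\ge0$ and $V(a,q)\le V(0,q)+P$.*

The contraction preserves both monotonicity properties, and $V(0,B)=0$.

**(V2)** *$|V(a_1,q_1)-V(a_2,q_2)|\le CM(M+|q_1-q_2|)$. In particular, $V\le CMB$.*

Choosing $\tau=L=M$ gives $V(0,q)\le\frac32M^2+P+V(0,\min\{q+M-1,B\})$. Iterate this and use (V1).

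**(V3)** *$G$ is nondecreasing, is constant for $d>\tau$, and has range at most $R:=CM^2$.*

Monotonicity for $d\le\tau$ is clear. At $d=\tau$, choose $L=\tau$ and use (V1). The range follows from (V2) and $|g|\le6M$.

*Optimism.* Let $F\le F'\le F+2w$, with $w$ nondecreasing. Summation by parts and (V3) give
$$0\le\mathbb E_FG(D)-\mathbb E_{F'}G(D)\le2R\,w(\tau). \tag{5}$$
The left inequality needs only $F'\ge F$. It shows that $V$ lies below its image under the contraction for $(F,b,g)$. The fixed point of that contraction is therefore at least $V$, and so is nonnegative at $(0,B)$. Thus $g(F,b)\ge g$. ∎

## Appendix C: Proof of Lemma 3

Let $V$ be the solution for $(F,0)$. We first replace the bucket by a price per sample. We then convert any feasible policy into a policy for the finite model.

### A. Removing the token bucket

Let $H(a)$ be the average of $V(a,q)$ over the lattice points $q\in[1,B-M)$. This window has width $W\ge B/2$. At these values of $q$, all choices $\tau,L\in[\delta,M]$ are allowed, and $q'=q+L-1$. Put
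$$c=\big(V(0,1)-V(0,B-M)\big)/W\ge0.$$

Shifting the window by $z=L-1$ exchanges $|z|/\delta$ points near one end for as many near the other. Each of these points is within $M$ of its end. By (V2), the average of $V(a',q+z)$ is therefore at most
$$H(a')-cz+\eta|z|,\qquad \eta=CM^2/B .$$

Fix any decision rule for one cycle that does not depend on $q$. Average its Bellman inequality over the window, using $\alpha V\le V$ and $|z|\le1+L$. With $\mu=c+\eta$ and $\lambda=g^\star+c-\eta$, we obtain
$$H(a)\le\mathbb E[Y+\mu-\lambda L+H(a')].$$

Now consider any policy for the finite model *without tokens*, started at age 0 and stopped after an integrable number of cycles. Since $H\le H(0)+P$,
$$\mathbb E\sum_k(Y_k+\mu-\lambda L_k)\ge-P. \tag{6}$$
We have $g^\star=\lambda-\mu+2\eta$ and $2\eta T+4M\le\Lambda$. It thus suffices to prove
$$\lambda-\mu\le A^\star+4M/T. \tag{7}$$

Apply (6) to the policy $\tau=L=2x$. By (1), its mean age at sampling instants is at most $2\theta$. Each cycle needs a reset with probability at most $e^{1-\ell/2}\le1/P$. Its cost per unit time is thus at most $4\theta$, so $\lambda\le4\theta+\mu/2$. Hence (7) is trivial if $\mu\ge8\theta$ or $\lambda\le0$. We may assume $0\le\lambda,\mu\le8\theta$.

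### B. Rounding

Take a feasible policy for Problem 1 and cut it at time $t$. Add an ignored sample at time 0, so that there are $K=N(t)+1$ cycles. Round all delays, timeouts and cycle lengths up to positive multiples of $\delta$. Count only the deliveries that the original policy makes.

The rounded system has total length $\tilde t\in[t,t+\delta K]$. Its age $\tilde A$ satisfies
$$\int_0^{\tilde t}\min\{\tilde A,M\}\le\int_0^tA+3\delta MK. \tag{8}$$
To see this, match each original cycle with the beginning of its rounded copy. The added time and the postponed delivery each cost at most $\delta M$ per cycle. At other times, $\tilde A-A$ is the sum of the roundings of the cycles completed since the latest delivered sample was taken. Each rounding is in force only until the next delivery. It matters only while $A<M$, and hence for a time at most $M$.

### C. Bounding the age

The counted deliveries divide the rounded timeline into *gaps*. Put $\kappa=65\theta$. For each gap, independently draw $\zeta\in[M/8,M/4]$ with density proportional to $e^{\zeta/\kappa}$.

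The new policy follows the rounded one until the gap has lasted $\zeta$, rounded up to the lattice. If the gap has not ended by then, it performs a *rescue*: it runs cycles with $\tau=L=x$ until a delivery. It then simulates the rest of the gap privately, in zero time, and resumes at the start of the next gap. Any wait at that point is appended to the last rescue cycle.

This is a policy for the finite model without tokens. Outside rescues, its age starts each gap at no more than $M/4$, and so never exceeds $M/2$. Uncounted deliveries can only lower its payments. We compare its total in (6) with
$$\int_0^{\tilde t}\min\{\tilde A,M\}+\mu K-\lambda\tilde t.$$

A rescue adds at most $4M\theta$ in expectation, from four sources:

- It has mean duration at most $\theta$, at age at most $2M$.
- It uses at most $\theta$ samples on average, each at price $\mu\le8\theta$.
- Its $i$-th compulsory reset needs failures lasting $iM/2$ in total, which has probability at most $e^{-i\ell/2}$. So resets cost at most 1 on average.
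- Afterwards the age exceeds $\tilde A$ by at most $x$, for a time at most $M/4$.

On the skipped part of the gap, $\min\{\tilde A,M\}-\lambda\ge M/8-8\theta\ge M/16$. So a gap of length $Z$ changes the total, in expectation, by at most
$$\frac M{16}\,\mathbb E\big[(\kappa-Z+\zeta)\mathbb 1\{\zeta<Z\}\big]\le\frac M{16}\cdot\frac Z{e^{M/(8\kappa)}-1}\le\frac ZT .$$
For the first inequality, note that $\kappa e^{y/\kappa}(y-Z)$ is an antiderivative of $e^{y/\kappa}(\kappa-Z+y)$, and is nonpositive for $y\le Z$. The second holds because $M/(8\kappa)=\ell/520$ and $M\le T$.

Combining this with (6) and (8),
$$-P\le\mathbb E\int_0^tA+(\mu+3\delta M)\,\mathbb EK-\lambda t+\mathbb E\tilde t/T .$$
Divide by $t$, let $t\to\infty$, and take the infimum over feasible policies. This gives (7). ∎

## Appendix D: Proof of Theorem 1

Within an epoch, the first sample is taken at time 1. Calibration and recoveries use periods of at least 1, and model cycles keep $q\ge0$. Hence $N(t)\le t$ always.

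We use Freedman's inequality [19] in the following form. Let $\xi_k$ be martingale differences with $|\xi_k|\le R$, and let $v>0$. With probability at least $1-2e^{-\ell}$, every partial sum with total conditional variance at most $v$ has absolute value at most $\sqrt{2v\ell}+R\ell$.

Parts A–C treat one epoch of length $T$, started at age 0. They use $\mathrm{poly}(T,\ell)$ events, each of which fails with probability at most $Ce^{-\ell/3}$. We call the epoch *good* if all of them hold. This has probability at least $1-T^{-2}$.

### A. Reduction to the finite model

Block $(i,j)$ of the calibration has $2\ell\cdot2^jF(2^i)/2^i$ deliveries on average. By Chernoff bounds, a block with mean at most $\ell$ does not stop the calibration, and a block with mean at least $4\ell$ does.

The first fact gives $x/F(x)\le\theta$. Some power of two has $2^i/F(2^i)\le2\Theta$, so the second fact gives $\theta\le16\Theta$. Thus (1) holds. Calibration ends by time $C\ell^2\Theta$ unless the epoch ends first. If it does end, then $M\le T$.

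Each recovery lasts at most $M$, except with probability $(1-x/\theta)^{M/x}\le e^{-\ell}$. After a recovery, the true age exceeds the model age by $x$, for a time at most $2M$. Step 0 therefore costs at most
$$C\min\{T,\ell^2\Theta\}^2\le C\ell^3\Theta^{3/2}\sqrt T .$$
Each later recovery starts at age at most $3M$, and so costs at most $4M^2+2Mx\le P$. After Step 0, the true AoI is thus bounded by the model payments.

Model time does not exceed real time. So we may continue the algorithm until model time exceeds $T$. This takes at most $T+1$ cycles, and model time at most $T+M\le2T$.

The warm-up pays at most $7M$ per unit of model time, and lasts at most $\min\{4\ell^{11}\theta,2T\}$. It therefore costs at most $C\ell^{7}\theta^{3/2}\sqrt T$. If it does not finish within model time $T$, this already proves (14) below. Otherwise $T\ge\theta\ell^{11}$, which we now assume.

For each lattice point $y$, the successive cycles with timeout at least $y$ give i.i.d. indicators of $D\le y$. After the warm-up,
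$$n(y)\nu(y)\ge\ell^{10}\theta. \tag{9}$$
Apply Freedman's inequality to every $y$ and every sample size, using $F\le16\nu/\theta$. This gives $|\hat F-F|\le w$. Hence $F\le F^+\le F+2w$ whenever $F^+$ is computed.

Put $u=2Rw$. Since $R=C\theta^2\ell^2$, (9) gives
$$u=14R\,\nu\sqrt{\frac{\ell}{\theta\,n\nu}}\ \le\ \frac{\theta\nu}{16\ell^2}. \tag{10}$$
In particular, $2u$ is a bonus.

### B. Regret of a run

A *run* is a test or Step 3. Let $t$ be the model time it has used so far. Let $\Delta=\sum Y_k-g^\star t$, where sums range over its cycles so far.

**Lemma 4.** Suppose a run follows the plan $(F^+,b)$, and $b'$ is a bonus fixed at its start. With probability at least $1-Ce^{-\ell}$, after every cycle,
$$\sum b'(\tau_k)\le\Delta+\Gamma(b')t+\Lambda,\qquad \Delta\le\sum\big(b(\tau_k)+u(\tau_k)\big)-\Gamma(b)t+\Lambda .$$

*Proof.* The variables $\min\{D_k,\tau_k\}$ lie in $[0,M]$ and sum to at most $2T$. By the multiplicative Chernoff bound for martingales, their conditional means sum to at most $4T+2M\ell$, except with probability $e^{-\ell}$. Lemma 1 then gives $\sum F(\tau_k)\le CT/\theta$.

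Take the solution $V$ for $(F,b')$ or for $(F^+,b)$, and let $\xi_k=G(D_k)-\mathbb E_FG(D)$. By (V3), $|\xi_k|\le R$, and its conditional variance is at most $R^2F(\tau_k)$. Freedman's inequality gives
$$\Big|\sum\xi_k\Big|\le CR\big(\sqrt{\ell T/\theta}+\ell\big)\le\Lambda/2.$$
Also $3\max V\le CMB\le\Lambda/2$.

Let $s_k$ be the state at the start of cycle $k$. For $(F,b')$, any allowed decision satisfies
$$V(s_k)\le Y_k-b'(\tau_k)-g(F,b')L_k+V(s_{k+1})-\xi_k .$$
Summing gives the first claim. For $(F^+,b)$, the plan attains the minima, so (5) gives
$$V(s_k)\ge Y_k-b(\tau_k)-u(\tau_k)-g(F^+,b)L_k+\alpha V(s_{k+1})-\xi_k .$$
Sum this, and use $(1-\alpha)(T+1)\le2$. By Lemma 2, $g(F^+,b)\le g^\star-\Gamma(b)$, which gives the second claim. ∎

### C. The phases

We show by induction that at the start of each phase, and of Step 3,
$$\Gamma(2u)\le\varepsilon. \tag{11}$$
In Step 3, $\varepsilon$ denotes the first value below $96\Lambda/T$. For $\varepsilon=\theta$, (11) follows from (10) and Lemma 2.

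Assume (11). Apply Lemma 4 with $b'=0$ and with $b'=2u$, and eliminate $\sum u(\tau_k)$. Every run then satisfies
$$-\Lambda\le\Delta\le2\sum b(\tau_k)+\big(\varepsilon-2\Gamma(b)\big)t+3\Lambda. \tag{12}$$

*Cost of a test.* A test has $\sum b\le\Lambda+\theta^2$ and $\varepsilon t\le2\Lambda+\theta M$. So $\Delta\le10\Lambda$.

*Failure.* Here $\sum b<\Lambda$ and $t\ge2\Lambda/\varepsilon$. So (12) gives $\Gamma(b)\le2\varepsilon$.

*Success.* A success at $(\beta,j,y)$ contains at least $\Lambda/(\beta2^j)$ cycles with timeout at least $y$. Hence $n(\tau)\nu(\tau)\ge\Lambda/(2\beta)$ for all $\tau\in I_j$ with $\tau\le y$. Let $u'$ be the value of $u$ after the phase. Using $\beta\ge\Lambda/(2T)$, for these $\tau$ we get
$$u'(\tau)\le\frac{28R\sqrt{\ell T/\theta}}{\Lambda}\,\beta\nu(\tau)\le\frac{\beta\nu(\tau)}{16\ell^2}. \tag{13}$$

Let $b_{\beta,j}$ be the bonus of the smallest failed threshold in bisection $(\beta,j)$, or zero if none failed. Then $\Gamma(b_{\beta,j})\le2\varepsilon$. When the bisection ends, every $\tau\in I_j$ is either at least a failed threshold or at most a successful one. So either $b_{\beta,j}(\tau)=\beta\nu(\tau)$, or $u'(\tau)\le\beta\nu(\tau)/(16\ell^2)$.

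Fix $\tau\in I_j$, and take the smallest level $\beta$ at which the second alternative holds. It exists by (10). Either $\beta$ is the lowest level $\beta_0$, or $b_{\beta/2,j}(\tau)=\beta\nu(\tau)/2$. Therefore
$$2u'\le\frac1{4\ell^2}\Big(\beta_0\nu+\sum_{\beta,j}b_{\beta,j}\Big).$$
The bracket contains at most $\ell^2$ bonuses. Each has $\Gamma\le2\varepsilon$; for the first, $\Gamma(\beta_0\nu)\le192\Lambda/T\le2\varepsilon$. Convexity and monotonicity give $\Gamma(2u')\le\varepsilon/2$. This completes the induction.

There are at most $\ell$ phases, each with at most $\ell^2$ bisections of at most $\ell$ tests. Step 3 has $b=0$ and $\varepsilon t\le192\Lambda$, so (12) gives $\Delta\le195\Lambda$. Adding all costs and using Lemma 3, a good epoch satisfies
$$\int_0^sA\le sA^\star+C\ell^9\Theta^{3/2}\sqrt T\qquad\text{for all }s\le T. \tag{14}$$

### D. Summing over epochs

An epoch of length $T_i$ actually starts at a positive age. This adds at most that age times the time until the epoch's first delivery.

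Suppose this epoch and the previous one are good. Part A bounds both factors by $C\min\{T_i,\ell^2\Theta\}$, so (14) still holds with a larger constant. Otherwise, which has probability at most $5T_i^{-2}$, the epoch costs at most $2T_i^2$.

Summing the geometric series over epochs gives
$$\mathrm{Reg}(T)\le C\,\Theta^{3/2}\sqrt T\log^9(2+T)\qquad\text{for }T\ge1.$$
For $T<1$, use $\mathrm{Reg}(T)\le T^2/2$. Lemma 1 replaces $\Theta$ by $A^\star$, and restoring the time unit gives the stated bound.

By the Borel–Cantelli lemma, almost surely all but finitely many epochs are good. The last claim then follows from (14). ∎

## Appendix E: Proof of Theorem 2

Take $a/3$ as the time unit, so that $f_{\max}\ge1$. We use the example of Section IV with $p$ near $p_0$. Let $J(t)$ count the cycles that start in $[1,t)$ with a timeout in $[1,2)$. Each lasts at least 1, so $J(T)\le T$ and $J(T)-J(t)\le T-t+1$.

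*A lower bound on the cost.* Let $\Psi(t)=\mathbb E\int_0^t(A-\lambda)$. Cut the policy's last cycle at $t$. Every sample taken at time 1 or later has age at least 1, so (3) applies to it. Before the first such sample we have $A(s)\ge s-1$, so this initial stretch contributes at least $-C$. Summing (3) gives
$$\Psi(t)+m\,\mathbb EA(t)\ge\rho(p)\,\mathbb EJ(t)-C .$$
Since $\Psi'=\mathbb EA-\lambda$, we have $\Psi+m\Psi'\ge\rho(p)\,\mathbb EJ(t)-C$. Integrating against $m^{-1}e^{-(T-t)/m}$ on $[0,T]$ gives
$$\Psi(T)\ge\rho(p)\,\mathbb EJ(T)-C .$$

*Two distributions.* Let $p_\pm=p_0\pm c_1/\sqrt T$, so that $|\rho(p_\pm)|\ge c_2/\sqrt T$. By (4),
$$\mathrm{Reg}_-(T)\ge|\rho(p_-)|\,\mathbb E_-J(T)-C,\qquad \mathrm{Reg}_+(T)\ge|\rho(p_+)|\big(\tfrac12p_+T-\mathbb E_+J(T)\big)-C .$$

Only packets that stay in the channel for at least one time unit reveal anything about $p$. There are at most $T$ of them by time $T$, and each gives one Bernoulli observation. For small $c_1$, Pinsker's inequality gives $|\mathbb E_+J(T)-\mathbb E_-J(T)|\le T/20$. Hence
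$$\mathbb E_-J(T)+\big(\tfrac12p_+T-\mathbb E_+J(T)\big)\ge T/8 .$$
One of the two regrets is therefore at least $c_2\sqrt T/16-C$.

*Absolute continuity.* Replace $D$ by $(1+U/T)D$, where $U$ is independent and uniform on $[0,1]$. Any policy for the new delays can be run on the old channel, with no larger AoI, by holding back the acknowledgements. So the lower bounds on the cost remain valid.

The two policies behind (4) can be run on the new channel with all times stretched by $1+1/T$. So the upper bound on $A^\star$ grows by at most that factor, and stays below 3. The regret bound loses at most 3.

For large $T$, the regret is thus at least $c\sqrt T$. Restoring the time unit gives the theorem. ∎
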